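# Robust high-dimensional chaos in time series generated by a perceptron with a monotonic transfer function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a perceptron whose inputs are its own last $N$ outputs. Priel and Kanter conjectured, on numerical grounds, that this model cannot produce robust chaos if its transfer function is monotonic. We disprove the conjecture. For tanh, erf and similar functions, and for every large $N$, there is a ball of weight vectors, with radius independent of $N$, in which almost every initial condition converges to a uniformly hyperbolic attractor. The number of positive Lyapunov exponents is proportional to $N$. Periodic attractors are absent throughout an arbitrarily wide prescribed range of the gain. The result follows from a universality theorem: the perceptron builds its own clock from almost every initial state, and then iterates a $C^1$ approximation of any given bounded smooth map.

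## I. Introduction

A single unit that feeds on its past outputs is the simplest neural generator of time series. At moderate gain its output is periodic or quasi-periodic [1]. A natural question is how complicated the output can become at higher gain, and whether the complexity survives a change of the parameters.

Priel and Kanter [2,3] studied this question numerically. They call chaos *robust* when no periodic attractors occur at nearby parameters and the positive Lyapunov exponents outnumber the accessible parameters. With the sine transfer function they observed robust chaos, whose dimension grew with the gain. With tanh they found at most one positive exponent, periodic windows near every chaotic parameter, and stable attractors coexisting with the chaotic ones. They conjectured that monotonic functions cannot generate robust chaos, and this distinction has been adopted in later work [4].

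We show that the conjecture is false. A tanh perceptron can have an extensive number of positive exponents, for almost every initial condition, while all its weights vary independently in an open set. The gain can also be made to control the number of positive exponents.

Complex dynamics is known for richer architectures. Vakulenko [5] proved that Hopfield networks with freely chosen couplings realize any structurally stable dynamics. Albers, Sprott and Crutchfield [6] found persistent chaos numerically in delay networks with a hidden layer. Stelzer and Yanchuk [7] emulate networks by one unit with delayed feedback that is modulated in time.

The closest result for a single unit with constant weights is due to Magen, Joshi and Vardi [8]. They simulate a feed-forward network for a finite number of steps, starting from a specially prepared input. They place the simulated units at the times of a Sidon set, and we use this device too. The interleaving of independent sequences in one neuron goes back to Ref. [9]. Interleaved phase doubling was studied numerically as a source of hyperbolic hyperchaos in a driven delay oscillator [10].

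Our main new ingredient is a clock that starts by itself. It needs no threshold, driving or preparation, and it works outside a set of initial conditions whose measure remains zero when the weights are perturbed.

Section II describes the model and Sec. III states the results. The clock is constructed in Sec. IV and used in Sec. V to generate an arbitrary map. Section VI analyzes the attractors, and Sec. VII discusses the scope of the results. The Appendix contains three elementary lemmas and the published theorems that we use.

## II. The model

The sequence generator with $N$ inputs, weights $W$ and gain $\beta$ is

$$S_t=f\Big(\beta\sum_{j=1}^N W_jS_{t-j}\Big),\qquad t\ge0. \tag{1}$$

Its state at time $t$ is $(S_{t-N},\dots,S_{t-1})\in(-1,1)^N$, and $F$ denotes the map that advances the state by one step. We write $\|W\|_1=\sum_j|W_j|$, and $\mathbf 1_j$ is the weight vector with a single 1 at lag $j$.

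We assume that $f$ is odd and $C^2$, with $f'>0$ and $f(\infty)=1$, and that for some $\kappa,A>0$

$$\kappa\,(1-f(x))\le f'(x)\le Ae^{-\kappa x},\qquad x\ge0. \tag{2}$$

Both tanh and erf qualify. The function $g=1+f$ satisfies $0<g<2$, $g(0)=1$ and $1-f(h)=g(-h)$. Moreover

$$\kappa g(h)\le g'(h)\le Ae^{\kappa h},\qquad h\le0. \tag{3}$$

We always assume $W_N\neq0$. Then $F$ is a $C^2$ diffeomorphism onto its image, so preimages of Lebesgue null sets are null. Since $f$ is odd, the negative of an orbit is an orbit.

A *frame* of period $P$ consists of open intervals $J_t\subset(-1,1)$ and affine coordinates $X_t$ for $S_t$, both $P$-periodic in $t$, with a trapping property: if $S_s\in J_s$ for $t-N\le s<t$, then $S_t$ lies in a fixed compact subinterval of $J_t$. An orbit is *in the frame* if $S_t\in J_t$ for all $t\ge-N$. The frame is *global* if almost every orbit is in it after the time origin is moved forward and, if necessary, the sign is reversed.

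The *size* of a $C^1$ function $e$ of the state is the supremum over the frame of

$$\max\Big(|e|,\ \sum_j|\partial e/\partial X_{t-j}|\Big).$$

Its domain is a box, so the size bounds its Lipschitz constant in the maximum norm.

## III. Monotonic functions

**Theorem 1.** *Let $f$ be as in Sec. II and let $\bar\beta\ge1$. There are an integer $P$ and a number $\delta>0$ with the following property. For every $N\ge P$ there is $W^*\in\mathbb R^N$ such that, whenever*

$$1\le\beta\le\bar\beta,\qquad \|W-W^*\|_1<\delta,\qquad W_N\ne0, \tag{4}$$

*the following statements hold.*

*(a) Almost every initial state converges to one of finitely many uniformly hyperbolic attractors, and its time averages are given by the Sinai–Ruelle–Bowen (SRB) measure of that attractor.*

*(b) Each of these attractors has exactly $m=\lfloor N/P\rfloor$ positive Lyapunov exponents and dimension at least $m$. The entropy of its SRB measure is at least $(\log3)/(2P)$ per time step.*

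*In particular, no periodic or quasi-periodic orbit attracts a set of positive volume.*

Thus the chaos is robust in the sense of Ref. [2] for any fixed number of accessible parameters, once $N$ is large. Linear growth of $m$ is the largest possible order, since there are only $N$ exponents.

**Corollary 2.** *Let $\Omega_1,\dots,\Omega_s\subset[1,\bar\beta]$ be disjoint compact intervals and let $k_1,\dots,k_s$ be positive integers. One can choose $P,\delta,W^*$ so that, for $\beta\in\Omega_j$, Theorem 1 holds with $k_jm$ positive exponents.*

Both statements come from the following universality theorem.

**Theorem 3.** *Let $G_\beta:\mathbb R^d\to\mathbb R^d$ be bounded and $C^1$, jointly in its argument and in $\beta>0$. Let $\bar\beta\ge1$ and $\epsilon>0$. There are $P$ and $\delta>0$, and for every $N\ge P$ a vector $W^*\in\mathbb R^N$, such that under (4) the perceptron has a global frame of period $P$ with the following property. Its coordinates at the times $nP\le t<(n+1)P$ split into $(Y_n,Z_n)\in\mathbb R^d\times\mathbb R^{P-d}$, and*

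$$Y_n=G_\beta(Y_{n-m})+\rho_n,\qquad Z_n=\rho_n',\qquad m=\lfloor N/P\rfloor. \tag{5}$$

*Every component of $\rho_n$ and $\rho_n'$ is a function of the state at time $nP$ of size at most $\epsilon$.*

## IV. The clock

Let $C$ be a set of residues modulo $P$. Call a time *active* if its residue is in $C$, and *idle* otherwise. A frame *realizes* $(P,C,u)$ *with error* $\epsilon$ if $X_t=1+S_t$ at active times and

$$X_t=g\Big(\sum_{j:\ t-j\ \text{active}}u_jX_{t-j}+e_t\Big)\quad(t\text{ active}),\qquad X_t=e_t\quad(t\text{ idle}), \tag{6}$$

where each $e_t$ has size at most $\epsilon$. We first produce one active time per period, and then add active times one by one.

Below, "$M$ large" refers to a bound that never depends on $N$. We call a value $g(h)$ *saturated* if $h\le-\sqrt M$. By (3), for large $M$,

$$g(h),\ g'(h)\le M^{-7}\quad\text{at saturated values.} \tag{7}$$

When two orbits are compared, $v_t$ is their difference at time $t$ and $V_t=\max_{-N\le s<t}|v_s|$. Lemmas A1 and A2 of the Appendix are used in both steps.

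### A. Period three

**Lemma 1.** *Let $K\ge0$ and $0<\delta_1\le1$, and let $M$ be large in terms of $K$ and $\delta_1$. Suppose that*

$$\beta W=u+\Big(\sum_ju_j\Big)\mathbf 1_2-M(\mathbf 1_1+\mathbf 1_2)+\Delta, \tag{8}$$

*where $u$ is supported on multiples of 3, $\|u\|_1\le K$ and $\|\Delta\|_1\le\delta_1$. Then a global frame realizes $(3,\{0\},u)$ with error $2\delta_1$.*

*Proof.* Put $K_1=2K+1$ and $\eta=(1-f(K_1+1))/3$. We have

$$S_t=f\big(-M(S_{t-1}+S_{t-2})+r_t\big),$$

where $r_t$ is a linear form in the state whose coefficients have $\ell^1$ norm at most $K_1$. Congruences in this proof are modulo 3.

*Step 1. The orbits with $|S_{t-1}+S_{t-2}|<\eta$ for all $t\ge0$ form a null set.*

Suppose that such an orbit has $S_s\ge1-\eta$ for some $s\ge0$. Then $S_{s+1}<-1+2\eta$ and $S_{s+2}>1-3\eta=f(K_1+1)$. Hence $-M(S_{s+1}+S_s)>1$, so $|S_{s+1}|>|S_s|+1/M$. The same argument applies with the signs reversed. Iterating it contradicts $|S_t|<1$, so $|S_s|<1-\eta$ for all $s\ge0$.

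The slope of $f$ between the arguments of two such orbits is therefore at least some $\sigma>0$ independent of $M$. Let their initial states differ only at time $-1$. If $|v_{t-1}|\ge2V_{t-1}$, which holds for $t=0$, then

$$|v_t|\ge\sigma(M/2-K_1)|v_{t-1}|\ge2|v_{t-1}|=2V_t .$$

The difference would be unbounded, which is impossible. So the set meets each line parallel to one coordinate axis at most once. It is null by Fubini's theorem.

*Step 2. One residue class saturates.*

For any other orbit we may shift time and reverse the sign so that $S_{t-1}+S_{t-2}\ge\eta$ at $t=0$. Suppose that this inequality holds at some $t\equiv0$. Then $z_t=1+S_t$ is saturated, so $Mz_t\le1$. It follows that

$$S_{t+1},\ S_{t+2}\ \ge\ f(-K_1-1)=-1+3\eta .$$

If $S_{t+1}<1-2\eta$, the argument of $S_{t+2}$ is at least $2M\eta-1-K_1$, and so $S_{t+2}\ge1-2\eta$. In either case $S_{t+1}+S_{t+2}\ge\eta$. By induction, $z_t$ is saturated for all $t\equiv0$, $t\ge0$.

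*Step 3. The other two classes compete.*

For $t\not\equiv0$ write $\{t-1,t-2\}=\{t',t''\}$ with $t''\equiv0$, and put $x_t=1-S_t$. Then

$$x_t=g(-Mx_{t'}+Mz_{t''}-r_t),\qquad |Mz_{t''}-r_t|\le K_1+1 .$$

Here $t'$ is the preceding non-multiple of 3, so Lemma A2 applies. Use it with $B=2+A(K_1+1)$ and $R>\max(K_1+1,\,2B^2/\kappa)$.

Compare two undecided orbits whose initial states differ only at time $-1$. By (7), $|v_t|\le V_t/M$ for $t\equiv0$. For $t\not\equiv0$, Lemma A2 then gives $|v_t|\ge\kappa R|v_{t'}|-BV_t$. Apply Lemma A1 with $L=2$ and with $\mathcal T$ the non-multiples of 3. It shows that the undecided orbits form a null set.

On a decided orbit, one of the two competing classes eventually has $1-S_t$ saturated, and the other has $|S_t|\le f(K_1+2)$. After a shift and possibly a sign reversal, the orbit is in the following intervals, where $b=f(K_1+3)$:

$$
\begin{aligned}
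t\equiv0:&\quad X_t=1+S_t, && |S_t|<b,\\
t\equiv1:&\quad X_t=M^3(1-S_t), && 0<X_t<1,\\
t\equiv2:&\quad X_t=M^3(1+S_t), && 0<X_t<1 .
\end{aligned}
$$

*Step 4. These intervals form a frame.*

For $t\equiv0$ the argument of $f$ is

$$\sum_ju_j(S_{t-j}+S_{t-2})-M(S_{t-1}+S_{t-2})+\sum_j\Delta_jS_{t-j}=\sum_ju_jX_{t-j}+e_t .$$

The size of $e_t$ is at most $\delta_1+(2M+K)M^{-3}\le2\delta_1$. The argument has modulus at most $K_1+1$, which gives trapping.

For $t\equiv1$ the argument is at least $M(1-b)-1-K_1$. For $t\equiv2$ it is at most the negative of this number. By (7), in both cases $X_t$ has size at most $1/M\le2\delta_1$. It is also bounded away from zero, because the argument is bounded. ∎

### B. Longer periods

Define

$$P_i=3\cdot4^i,\qquad C_i=\{0\}\cup\{3\cdot4^k:0\le k<i\},$$

so that $C_{i+1}=C_i\cup\{P_i\}$. These sets have the Sidon property:

$$\text{the differences }c-c'\ \ (c\ne c'\text{ in }C_i)\text{ are nonzero and distinct modulo }P_i. \tag{9}$$

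Indeed, the differences have modulus at most $P_i/4$, so congruent differences are equal. Also, a sum of two elements of $C_i/3$ determines its summands through its digits in base 4. Put

$$\chi_i(M,\Gamma)=-M\,\mathbf 1_{2P_i}-\Gamma\sum_{c\in C_i\setminus\{0\}}\big(\mathbf 1_{c+P_i}+\mathbf 1_{c+2P_i}\big).$$

**Lemma 2.** *Let $\|u\|_1\le K$, $\epsilon\le1$ and $N\ge P_{i+1}$. Let $M$ be large in terms of $K$ and $i$, and let $M^{3/2}\le\Gamma\le M^2$. If a global frame realizes $(P_i,C_i,u+\chi_i(M,\Gamma))$ with error $\epsilon$, then another global frame realizes $(P_{i+1},C_{i+1},u)$ with error $\epsilon+4/M$.*

*Proof.* Write $P=P_i$ and $K_1=2K+1$. Call the multiples of $P$ *leaders* and the other active times *followers*. By (9), the only active times joined by a lag congruent to $c\in C_i\setminus\{0\}$ are a leader and a later follower of class $c$. Thus leaders and followers obey, respectively,

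$$
\begin{aligned}
X_t&=g(-MX_{t-2P}+r_t),\\
X_t&=g(-MX_{t-2P}-\Gamma X_{t-c-P}-\Gamma X_{t-c-2P}+r_t),
\end{aligned}\tag{10}
$$

where $r_t$ has size at most $K_1$.

The leaders form two sequences, $t\equiv0$ and $t\equiv P\pmod{2P}$. Apply Lemma A2 to each, with $B=2+A(K_1+1)$ and $R>\max(K_1+1,\,2B^{2P}/\kappa)$.

*Step 1. Almost every orbit decides both sequences.*

Suppose that at least one sequence is undecided. Move the time origin by a multiple of $4P$, far enough that the other sequence, if decided, already alternates throughout the initial state. There are finitely many possible patterns. Fix one, and let $\mathcal T$ be the set of times in the undecided sequences.

Each follower reads one leader from each sequence. Its argument is therefore at most $-\Gamma R/M+K_1\le-\sqrt M$, so all followers are saturated.

Compare two orbits with this pattern whose initial states differ only at the last negative time in $\mathcal T$. For $t\ge0$ we have the following bounds.

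- At idle times, $|v_t|\le V_t$.
- At followers and low leaders, $|v_t|\le V_t/M$ by (7).
- At a high leader, the time $t-2P$ is a low leader. Hence $|v_t|\le A(M|v_{t-2P}|+K_1V_t)\le BV_t$.
- At $t\in\mathcal T$, Lemma A2 gives $|v_t|\ge\kappa R|v_{t-2P}|-BV_t$.

By Lemma A1 with $L=2P$, these orbits form a null set. So does the countable union of their preimages.

*Step 2. The decided pattern is unique up to a shift.*

Modulo $4P$, the high leaders are one of $0,2P$ and one of $P,3P$. Any such pair is cyclically adjacent. After a shift by a multiple of $P$, the high leaders are $0$ and $P$.

The follower $c+kP$ reads the leaders $(k-1)P$ and $(k-2)P$. For $k=1,2,3$ one of these is high, so the follower is saturated. For $k=0$, all three explicit inputs in (10) are saturated, so $X_t\ge g(-K_1-1)$.

Consequently, from some time on, $X_t\ge g(-K_1-1)$ when the residue of $t$ modulo $4P$ is in $C_{i+1}$. All other formerly active values are saturated.

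*Step 3. The new frame.*

Put $a=g(-K_1-2)$. At times that remain active, intersect the old interval with $\{X_t>a\}$. At newly idle times, intersect it with $\{X_t<M^{-3}\}$ and take $M^3X_t$ as the new coordinate. Leave the other times unchanged. This rescaling does not increase the size of any old error. By Step 2, almost every orbit enters these intervals.

At a time that remains active, the explicit inputs in (10) are all newly idle. They contribute a term of size at most $(M+2\Gamma)M^{-3}\le3/M$. Newly idle inputs through $u$ contribute at most $KM^{-3}\le1/M$. This gives (6) with error $\epsilon+4/M$, and also $X_t\ge g(-K_1-1)>a$.

At a newly idle time, one explicit input in (10) exceeds $a$. The argument is at most $-Ma+K_1$, so by (7) the new coordinate has size at most $1/M$. These bounds, together with the old trapping property, give the new trapping property. ∎

## V. Generation of an arbitrary map

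We now prove Theorem 3.

*Step 1. A network that works at every gain.*

Choose $\Theta\ge1$ strictly larger than the supremum of $|G_\beta|$, and set $\widetilde G_\beta(y)=G_\beta(\Theta y)/\Theta$. With $f^{-1}$ acting componentwise, define

$$\phi(p,\beta)=\beta^{-1}f^{-1}\big(\widetilde G_\beta(p/\beta)\big).$$

By Hornik's theorem (see the Appendix), $\phi$ can be approximated in $C^1$ on the compact set $\{(\beta y,\beta):y\in[-1,1]^d,\ 1\le\beta\le\bar\beta\}$ by a finite sum

$$\sum_l\gamma_l\,f(a_l\cdot p+b_l\beta+\theta_l),\qquad\gamma_l,a_l\in\mathbb R^d .$$

By Lemma A3, $1/\beta$ can then be approximated uniformly on $[1,\bar\beta]$ by a finite sum $\sum_k\alpha_kf(\beta\tau_k)$. Consider the network

$$
\zeta_k=f(\beta\tau_k),\qquad
\xi_l=f\Big(\beta\Big[a_l\cdot y+b_l+\theta_l\sum_k\alpha_k\zeta_k\Big]\Big),\qquad
y'=f\Big(\beta\sum_l\gamma_l\xi_l\Big). \tag{11}
$$

The map $y\mapsto y'$ is as close as we wish to $\widetilde G_\beta$ in $C^1([-1,1]^d)$, uniformly in $\beta$. Fix the network so that, in the variable $Y=\Theta y$, each component of the discrepancy has size at most $\epsilon/2$.

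*Step 2. Placing the network in time.*

Add one unit with no inputs. Its value of $X=1+S$ is $g(0)=1$. Every argument in (11) is then $\beta$ times a *linear* form in the variables $X$ of the other units.

Let there be $\ell+1$ units in total, and put $P=P_\ell$. Assign the units to the increasing elements of $C_\ell$ in this order: the constant unit, the $\zeta_k$, the $\xi_l$, the outputs.

A connection from position $c$ to a later position $c'$ is given the lag $c'-c$. The input $y$ is taken from the outputs $m$ periods earlier, so a connection from an output at $c$ to a unit $\xi_l$ at $c'$ is given the lag $mP+c'-c$. All these lags are positive multiples of 3, at most $N$. By (9), each joins only the intended pair of active classes.

Call the resulting weight vector $u^{(\ell)}$. Its $\ell^1$ norm does not depend on $N$.

*Step 3. Adding the clock.*

Let $0<\delta_1\le1/3$, to be fixed in Step 4. Define

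$$u^{(i)}=u^{(i+1)}+\chi_i(M_i,M_i^2),\qquad i=\ell-1,\dots,0,$$

$$W^*=u^{(0)}+\Big(\sum_ju_j^{(0)}\Big)\mathbf 1_2-M(\mathbf 1_1+\mathbf 1_2). \tag{12}$$

Choose $M_{\ell-1},\dots,M_0,M$ in this order. Take each large enough for Lemma 2, or for Lemma 1 in the case of $M$, with $K$ equal to $\bar\beta$ times the sum of the norms of the terms already chosen. Require also $M_i\ge\bar\beta$ and $\sum_i4/M_i\le\delta_1$. None of these choices depends on $N$.

Multiplication by $\beta$ preserves the form (12). It turns $\chi_i(M_i,M_i^2)$ into $\chi_i(\beta M_i,\beta M_i^2)$, and

$$(\beta M_i)^{3/2}\le\beta M_i^2\le(\beta M_i)^2 .$$

Put $\delta=\delta_1/\bar\beta$. Under (4), Lemma 1 followed by $\ell$ applications of Lemma 2 gives a global frame that realizes $(P,C_\ell,\beta u^{(\ell)})$ with error $3\delta_1$.

*Step 4. Choice of coordinates.*

The values in period $n$ are obtained from the state at time $nP$ by $P$ successive equations (6). If the errors are set to zero, the result is a $C^1$ function $\Psi_\beta$ of the outputs in period $n-m$ alone. Its active components are given by (11), and its idle components vanish.

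The number of equations and the norm of $u^{(\ell)}$ are fixed, and $g'$ is uniformly continuous. By the chain rule, the true values differ from $\Psi_\beta$ by functions whose size tends to zero with $\delta_1$, uniformly in $N$ and $\beta$.

Use $Y=\Theta S$ as the coordinate at output times and $Z=\nu X$ at all other times. First choose $\nu>0$ so small that the $Z$ components of $\Psi_\beta$ have size at most $\epsilon/2$. Then choose $\delta_1$ so small that the deviations from $\Psi_\beta$ have size at most $\epsilon/2$ in the new coordinates. This proves (5). ∎

## VI. The attractors

We prove Theorem 1 by applying Theorem 3 to a planar map that doubles the angle.

Let $\varphi:[0,\infty)\to[0,1]$ be smooth, equal to 1 on $[0,1/4]$ and to 0 on $[1/2,\infty)$. Let $\Pi:\mathbb C\to\mathbb C$ be a smooth map with $\Pi(z)=z$ for $|z|\le3/4$, with $\Pi(z)=z/|z|$ for $|z|\ge2$, and with $3/4\le|\Pi|\le1$ in between. Define

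$$G(z)=\Pi\Big(100\big[z^2-\varphi(|z|)/64\big]\Big).$$

This map has two properties.

1. If $|z|\ge1/2$, then $G(z)=z^2/|z|^2$.
2. If $|G(z)|<3/4$, then $0.08<|z|<0.2$, and $G$ is holomorphic near $z$ with $|G'(z)|=200|z|\ge16$.

For the second property, the bracket must have modulus less than $0.0075$. It has modulus at least $3/64$ when $|z|\ge1/4$. So $|z|<1/4$ and $|z^2-1/64|<0.0075$.

Apply Theorem 3 with $G_\beta=G$ and with $\epsilon\le1/16$ to be fixed below. Then $|\rho_n|<0.1$.

*Step 1. The limit sets.*

Equation (5) splits the $Y_n$ into $m$ weakly coupled *tracks*, according to $n$ modulo $m$. If $|Y_n|>0.6$, then all later terms of its track have modulus at least $0.9$. If a track never exceeds $0.6$, then $|G(Y_n)|<3/4$ along it, and so $|Y_n|<0.2$.

Let $\Phi=F^{2mP}$. For a set $I$ of tracks, let $\Lambda_I$ consist of the states at time 0 of two-sided orbits in the frame that have $|Y_n|\le0.2$ on the tracks in $I$ and $|Y_n|\ge0.9$ on the others.

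By trapping, $\Lambda_I$ is compact, and it is $\Phi$-invariant. The dichotomy above shows that it is locally maximal. It also shows that the $\omega$-limit set under $\Phi$ of any orbit in the frame lies in some $\Lambda_I$.

*Step 2. Hyperbolicity.*

Let $v$ be a tangent vector at a point of $\Lambda_I$, with components $\dot Y_n,\dot Z_n$ and maximum norm $\|v\|$. Define $\pi v$ by listing, for $-m\le n<0$,

- the complex number $\dot Y_n$ if the track is in $I$;
- the angular variation $\operatorname{Im}(\dot Y_n/Y_n)$ otherwise.

Let $\|\pi v\|$ be the largest modulus in this list. The map $\pi$ is onto a space of real dimension $m+|I|$. Both $\pi$ and a suitable right inverse have norm at most 2.

Put $v'=D\Phi\,v$. We claim that there is $Q\ge2$, depending only on $G$, such that

$$\|v'\|\le Q\big(\|\pi v\|+\epsilon\|v\|\big),\qquad \|\pi v'\|\ge4\|\pi v\|-Q\epsilon\|v\|. \tag{13}$$

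To see this, let $V$ be the largest component of the variation up to the end of period $m-1$. Differentiating (5) gives

$$V\le\max\big(\|v\|,\ Q_0\|v\|+\epsilon V\big),$$

with $Q_0$ depending only on $G$. Hence $V=O(\|v\|)$, and the same holds for the next $m$ periods. Therefore, for $0\le n<2m$,

$$\dot Y_n=DG(Y_{n-m})\dot Y_{n-m}+O(\epsilon\|v\|),\qquad\dot Z_n=O(\epsilon\|v\|),$$

with constants independent of $m$.

By properties 1 and 2, the leading term depends only on the entry selected by $\pi$. Up to $O(\epsilon\|v\|)$, each update multiplies that entry by 2 on a track outside $I$, and by a factor of modulus at least 16 on a track in $I$. The map $\Phi$ updates every track twice. It also replaces the whole state, since $2mP\ge N$. This proves (13).

Now fix $\epsilon=1/(4Q^2)$, and consider the cone $\mathcal K=\{v:\|v\|\le Q\|\pi v\|\}$. For $v\in\mathcal K$, (13) gives

$$\|\pi v'\|\ge3\|\pi v\|,\qquad\|v'\|\le\tfrac12Q\|\pi v'\|. \tag{14}$$

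Thus $\mathcal K$ is strictly invariant and uniformly expanded. If instead $\|v'\|\ge Q\|\pi v'\|$, then (13) gives

$$\|v'\|\le\tfrac14\|v'\|+(Q^2/4+Q)\,\epsilon\|v\|,$$

and so $\|v'\|\le\|v\|/4$. The complementary cone is therefore invariant and uniformly expanded under $D\Phi^{-1}$.

The cone $\mathcal K$ contains a subspace of dimension $m+|I|$, and the complementary cone contains $\ker\pi$. By the cone criterion, $\Lambda_I$ is hyperbolic, with $E^u\subset\mathcal K$ and $\dim E^u=m+|I|$. In particular, $\pi$ is an isomorphism on $E^u$.

*Step 3. Identification of the attractors.*

By Bowen's theorem, almost every orbit in the frame is generic for the SRB measure of one of finitely many attractors contained in the sets $\Lambda_I$.

Suppose that such an attractor lies in $\Lambda_I$ with $I\neq\emptyset$. Choose $-m\le n<0$ on a track in $I$, and a point of the attractor where $\operatorname{Re}Y_n$ is maximal. The unstable manifold of this point lies in the attractor. Hence $\operatorname{Re}\dot Y_n$ vanishes on $E^u$ there, which contradicts the surjectivity of $\pi$ on $E^u$.

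All the attractors therefore lie in $\Lambda_\emptyset$. They have exactly $m$ positive exponents and contain unstable disks of dimension $m$. By (14), each positive exponent of $\Phi$ is at least $\log3$. The entropy per step of $F$ is then at least $m\log3/(2mP)$.

The unions of the $F$-images of these attractors, and their negatives, are the required attractors of $F$. They attract almost every initial state because the frame is global. Periodic and quasi-periodic motions have zero entropy, which gives the last assertion of Theorem 1. ∎

*Proof of Corollary 2.* Let $k=\max_jk_j$. Choose smooth bounded functions $\psi_1,\dots,\psi_k$ of $\beta$ such that, on $\Omega_j$, $\psi_l=1$ for $l\le k_j$ and $\psi_l=0$ for $l>k_j$. Apply Theorem 3 to

$$G_\beta(z_1,\dots,z_k)=\big(\psi_1(\beta)G(z_1),\dots,\psi_k(\beta)G(z_k)\big).$$

For $\beta\in\Omega_j$, the last $k-k_j$ components obey equations of the same form as $Z_n$. The proof above then applies with $k_jm$ tracks. ∎

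*Remark.* Reference [2] also suggests that monotonic functions need a bias, that is, a nonzero mean of the weights, in order to produce chaos. In Theorem 1 the mean of $W^*$ can be taken to be zero.

Add $\alpha(\mathbf 1_1-\mathbf 1_4)$ to (12), where $\alpha$ is the sum of the entries of $u^{(0)}$ at even lags. In the proof of Lemma 1 this only replaces $K_1$ by $4K+1$ and adds a term of size $O(M^{-3})$ to $e_t$. It makes $\sum_j(-1)^jW_j^*=0$. The substitution $S_t\to(-1)^tS_t$ replaces $W_j$ by $(-1)^jW_j$ and preserves all conclusions of Theorem 1.

## VII. Discussion

Monotonicity of the transfer function does not force chaos to be fragile. Strong inhibition saturates the unit at most times and leaves it responsive on a sparse periodic set of times. These times act as distinct neurons with separately adjustable couplings. A single unit thereby inherits the approximation power of a layered network. The pattern forms spontaneously, because the orbits on which the competition remains unresolved have measure zero.

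The properties that Refs. [2,3] associate with non-monotonic functions can thus be obtained with tanh: many positive exponents, absence of windows over a wide range of the gain, and a number of unstable directions controlled by the gain. For a fixed large $N$, the conclusions of Theorem 1 have positive probability under any distribution of weights with an everywhere positive density.

The construction has limits. The period $P$ is exponential in the size of the approximating network, and we give no numerical value for it. The weights span many scales and are not confined to one or two Fourier components. Our results therefore do not conflict with the simulations of Ref. [2], which reach $N=60$. They also leave open the separate conjecture, made there, that a single positive exponent is the *typical* behavior.

Several questions remain. What is the smallest $N$ for which tanh gives robust chaos? Can the fraction of positive exponents on a robust attractor approach one? Is robust chaos possible when the weights consist of a single biased Fourier component?

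## Appendix

**Lemma A1.** *Let $E$ be a Borel set of initial states and let $\mathcal T\subset\mathbb Z$. Suppose that the last negative element $s_0$ of $\mathcal T$ is at least $-N$. Suppose that each $s\in\mathcal T$ with $s\ge s_0$ is assigned a time $s^+\in\mathcal T$ with $s<s^+\le s+L$. Let $B\ge2$ and $\lambda>2B^L$. Assume that any two orbits from $E$ whose initial states differ only at $s_0$ satisfy, in some periodic affine coordinates,*

$$|v_t|\le BV_t\quad(t\ge0,\ t\notin\mathcal T),\qquad |v_{s^+}|\ge\lambda|v_s|-BV_{s^+}\quad(s\in\mathcal T,\ s\ge s_0).$$

*Then $E$ is null.*

*Proof.* Suppose that such a pair of distinct orbits exists. Call $s\in\mathcal T$ a *record* if $|v_s|=V_{s+1}>0$. The time $s_0$ is a record.

Let $s$ be a record, and suppose that $|v_t|\le BV_t$ for all $s<t\le s^+$. Then $V_{s^+}\le B^{L-1}|v_s|$ and $|v_{s^+}|\le B^L|v_s|$. The second hypothesis, however, gives

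$$|v_{s^+}|\ge(\lambda-B^L)|v_s|>B^L|v_s|.$$

Hence some $t>s$ has $|v_t|>BV_t\ge2|v_s|$. This time is nonnegative, so it belongs to $\mathcal T$ by the first hypothesis. It is a new record, with more than twice the previous value.

The differences are therefore unbounded, which is impossible. Thus $E$ meets every line parallel to the $s_0$ axis at most once, and Fubini's theorem applies. ∎

**Lemma A2.** *Let $R>K\ge1$, and let $M$ be large in terms of $R$ and $K$. A positive sequence with*

$$x_k=g(-Mx_{k-1}+r_k),\qquad|r_k|\le K,$$

*is of one of two types.*

- *Undecided: $Mx_k>R$ for all $k$.*
- *Decided: its terms are eventually alternately high, meaning $x_k\ge g(-K-1)$, and low, meaning saturated.*

*Two undecided sequences satisfy*

$$|x_k-x_k'|\ge\kappa R\,|x_{k-1}-x'_{k-1}|-A|r_k-r_k'| .$$

*Proof.* If $Mx_{k-1}\le R$, then $x_k\ge g(-R-K)$, a bound independent of $M$. So $x_{k+1}$ is saturated and $Mx_{k+1}\le1$. This gives $x_{k+2}\ge g(-K-1)$, and the alternation continues by induction.

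For two undecided sequences, both arguments of $g$ are negative, and $g\ge R/M$ between them. By (2) and (3), the mean slope of $g$ between them lies in $[\kappa R/M,\,A]$. The inequality follows. ∎

**Lemma A3.** *The functions $\beta\mapsto f(\tau\beta)$, with $\tau>0$, span a dense subspace of $C[1,\bar\beta]$.*

*Proof.* Put $\psi(x)=f(e^x)$. Let $\mu$ be a signed measure on $[0,\log\bar\beta]$ that annihilates all translates of $\psi$. By differentiation it annihilates all translates of $\psi'$, which is positive and integrable. The Fourier transform of $\psi'$ is nonzero near the origin, so that of $\mu$ vanishes there. The latter is entire, and hence $\mu=0$. The Hahn–Banach theorem completes the proof. ∎

We use three published results.

*Hornik's theorem* [11, Theorem 3]. If $f$ is $C^1$, bounded and nonconstant, then finite linear combinations of the functions $f(a\cdot x+\theta)$ approximate any $C^1$ function, together with its first derivatives, uniformly on compact sets.

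*The cone criterion* [12, Sec. 6.4; 13]. Suppose that a compact invariant set of a diffeomorphism carries a cone field that is strictly invariant and uniformly expanded, while the complementary cones are uniformly expanded by the inverse. Suppose also that the two cones contain subspaces of complementary dimensions. Then the set is hyperbolic, and its unstable and stable spaces have these dimensions and lie in the respective cones.

*Bowen's theorem* [14, Theorems 4.11 and 4.12], with the spectral decomposition [12, Sec. 18.3]. Let $\Lambda$ be a locally maximal hyperbolic set of a $C^2$ diffeomorphism. Almost every point whose $\omega$-limit set lies in $\Lambda$ converges to one of finitely many transitive attractors in $\Lambda$, and is generic for its SRB measure. The entropy of this measure is the sum of its positive exponents. Each attractor contains the unstable manifolds of its points. These statements involve only a neighborhood of $\Lambda$.

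## References

[1] I. Kanter, D. A. Kessler, A. Priel and E. Eisenstein, Phys. Rev. Lett. **75**, 2614 (1995).

[2] A. Priel and I. Kanter, *Long-term properties of time series generated by a perceptron with various transfer functions*, arXiv:cond-mat/9811109.

[3] A. Priel and I. Kanter, *Robust chaos generation by a perceptron*, Europhys. Lett. **51**, 230 (2000).

[4] R. Metzler, W. Kinzel, L. Ein-Dor and I. Kanter, *Generation of unpredictable time series by a neural network*, arXiv:cond-mat/0011302.

[5] S. A. Vakulenko, *Dissipative systems generating any structurally stable chaos*, Adv. Differential Equations **5**, 1139 (2000).

[6] D. J. Albers, J. C. Sprott and J. P. Crutchfield, *Persistent chaos in high dimensions*, arXiv:nlin/0504040.

[7] F. Stelzer and S. Yanchuk, *Emulating complex networks with a single delay differential equation*, arXiv:2012.12222.

[8] R. Magen, N. Joshi and G. Vardi, *The surprising expressivity of a single neuron with autoregressive chain-of-thought*, arXiv:2610.17283.

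[9] M. Cosnard, M. Tchuente and G. Tindo, *Sequences generated by neuronal automata with memory*, Complex Systems **6**, no. 1 (1992).

[10] P. V. Kuptsov and S. P. Kuznetsov, *Route to hyperbolic hyperchaos in a nonautonomous time-delay system*, arXiv:1908.08001.

[11] K. Hornik, *Approximation capabilities of multilayer feedforward networks*, Neural Networks **4**, 251 (1991).

[12] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[13] S. Newhouse, *Cone-fields, domination, and hyperbolicity*, in *Modern Dynamical Systems and Applications* (Cambridge University Press, 2004).

[14] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Mathematics 470 (Springer, 1975).
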